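\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\newcommand \lra {\longrightarrow}
\newcommand \QQ {{\mathbb Q}}
\newcommand \CC {{\mathbb C}}
\newcommand \PR {{\mathbb P}}
\newcommand \bcC {{\mathscr C}}
\newcommand \bcD {{\mathscr D}}
\newcommand \bcE {{\mathscr E}}
\newcommand \bcK {{\mathscr K}}
\newcommand \bcL {{\mathscr L}}
\newcommand \bcN {{\mathscr N}}
\newcommand \bcO {{\mathscr O}}
\newcommand \bcP {{\mathscr P}}
\newcommand \bcQ {{\mathscr Q}}
\newcommand \bcR {{\mathscr R}}
\newcommand \bcV {{\mathscr V}}
\newcommand \Spec {{\rm {Spec}}}
\newcommand \Pic {{\rm {Pic}}}
\newcommand \Alb {{\rm {Alb}}}
\newcommand \Sym {{\rm {Sym}}}
\newcommand \Aut {{\rm {Aut}}}
\newcommand \Gal {{\rm {Gal}}}
\newcommand \trdeg {{\rm {tr.deg}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
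\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\em Proof}.}{\hfill\framebox(6,6){}\par\medskip}

\begin{document}

\title[Jacobians in the Abel-Jacobi kernels]
{\bf Jacobians of generic curves in the Abel-Jacobi kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Let $X$ be a smooth projective variety with a non-zero holomorphic form of degree at least three, and let $C$ be a very general complete intersection curve of large degree in $X$. We prove the converse of Mumford's theorem for all zero-cycles supported on $C$. As a consequence, we determine exactly which points of the Jacobian of $C$ give non-trivial elements in the Abel-Jacobi kernels, in any codimension. The same holds for surfaces with a birational canonical morphism.
\end{abstract}

\maketitle

\section{Introduction}
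\label{s-intro}

The Abel-Jacobi kernel $T^q(Y)$ of a smooth projective complex variety $Y$ consists of the codimension $q$ cycle classes which are invisible both in cohomology and in the intermediate Jacobian. The basic way to see that such a class is not zero goes back to Mumford, \cite{Mumford}. Let $X$ be a smooth projective variety of dimension $n$ over a countable algebraically closed subfield $k$ of $\CC $. A holomorphic $p$-form $\omega $ on $X$ can be pulled back along a complex point, and so along a complex zero-cycle $\alpha $. The result $\alpha ^*\omega \in \Omega ^p_{\CC /k}$ depends only on the rational equivalence class of $\alpha $. It vanishes if the points of $\alpha $ have transcendence degree less than $p$ over $k$.

Gorchinskiy and Guletski\u \i \ developed this into a construction in arbitrary codimension, \cite{GG}. If a correspondence from $X$ to $Y$ produces a non-zero holomorphic form of degree at least two on $X$, then it sends the suitably normalized generic point of $X$ to a non-trivial element of $T^q(Y)$. They regard this as evidence that transcendental cohomology governs rational equivalence between cycles of different transcendence degrees. The hard half of this principle is the converse. The Bloch-Beilinson conjectures, together with the generalized Hodge conjecture, predict that a zero-cycle which kills all holomorphic $n$-forms is rationally equivalent to a combination of points of transcendence degree less than $n$. For surfaces with $p_g=0$ this is Bloch's conjecture, proofs of which are announced in \cite{Guletskii} and \cite{OpenAI}. When forms are present, one has to explain all cancellations among the contributions of arbitrarily many points, and the problem is open.

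In this paper we solve it for zero-cycles carried by a very general complete intersection curve $C\subset X$. Such cycles have been studied through the Gysin homomorphism
  $$
  P(C)=J(C)/\Pic ^0(X)\lra T^n(X)\; .
  $$
For a surface, a monodromy argument shows that its kernel is either everything or countable, see the exercises to Chapter 10 in \cite{Voisin}, and \cite{BG}, \cite{SW} for extensions. Guletski\u \i \ and Zhang study the fields of definition of its points, \cite{GZ}. Monodromy does not tell which countable group the kernel is. The only computation of this kind that we know of is due to Voisin, \cite{Voisin94}, who treats plane sections of very general surfaces in $\PR ^3$ by deforming the surface. We compute the kernel on an individual variety of any dimension. For the diagonal correspondence, our main results (Theorems \ref{converse} and \ref{maintheorem}) read as follows.

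\medskip

\begin{itemize}
\item[]{}
{\it Let $X$ have a non-zero holomorphic form $\omega $ of degree at least three, let $C$ be the generic curve section of $X$ in a sufficiently ample embedding, and let $\alpha $ be a divisor with rational coefficients on $C$. Then $\alpha ^*\omega =0$ if and only if, modulo line bundles on $X$, the divisor $\alpha $ is linearly equivalent to a combination of points lying on divisors of $X$ which are defined over $k$ and on which $\omega $ vanishes. The kernel of the Gysin homomorphism is spanned, up to torsion, by restrictions of certain line bundles and by differences of two points on a constant cycle divisor.}
\end{itemize}

\medskip

Here a prime divisor is a constant cycle divisor if the difference of any two of its points has trivial component in the Albanese kernel. The same statements hold for surfaces with a birational canonical morphism, using all $2$-forms at once. There is no bound on the number of points in $\alpha $ or on its field of definition.

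Constant cycle divisors often do not exist. For example, let $X$ be a holomorphic symplectic variety of dimension at least four, or an abelian variety of dimension at least three, and let its Picard number be one. Then {\it every} non-torsion point of $P(C)$ gives a non-trivial element in the Albanese kernel. Through the correspondences of \cite{GG} we obtain similar results in any codimension. We do not prove the converse of Mumford's theorem for cycles on special curves, and the method says nothing about $K3$ surfaces.

The proof has three steps. A class with trivial Mumford invariants defines a normal function on a finite cover of a linear system. The vanishing of the invariants means that certain $1$-forms made of its abelian integrals are closed, as in the Lagrangian condition of Donagi and Markman, \cite{DM}. We first show that the integrals then satisfy the constant coefficient differential equations given by the ideal of a surface. Such equations are familiar for periods over closed cycles, \cite{GKZ}. Next, an argument in the spirit of Manin's theorem of the kernel, \cite{Manin}, transfers the equations to algebraic functions on the cover. Finally, Brylinski's theory of the Radon transform, \cite{Brylinski}, forces the cover to come from curves lying on the surface. This step recalls the converse to Abel's theorem, \cite{Griffiths}, although here no points are given in advance, only a divisor class.

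Section \ref{invariants} contains preliminary lemmas on Mumford invariants and generic curves. Section \ref{surfaces} carries out the three steps on a surface. In Section \ref{mainresult} we pass to arbitrary dimension and prove the main theorems. Section \ref{examples} applies them to Albanese kernels and to powers of the Poincar\'e class.

\section{Mumford invariants and generic curves}
\label{invariants}

Throughout, $k$ is a countable algebraically closed subfield of $\CC $, varieties are irreducible, and Chow groups have rational coefficients. Let $X$ be a smooth projective variety over $k$ of dimension $n\geq 2$, let $L$ be a very ample line bundle on $X$, and put $V=H^0(X,L)$. Choose
  $$
  f_1,\dots ,f_{n-1}\in V\otimes _k\CC
  $$
whose coordinates in a basis of $V$ are algebraically independent over $k$. The smooth curve $C\subset X_{\CC }$ which they cut out is the {\it generic curve}. A very general curve section of a complex variety is generic for a suitable $k$. We use the same letter for a zero-cycle on $C$ and for its image on $X_{\CC }$.

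A point $x\in X(\CC )$ is a $k$-morphism $\Spec (\CC )\to X$. For $\omega \in H^0(X,\Omega ^p_X)$ and a zero-cycle $\alpha =\sum n_ix_i$ on $X_{\CC }$, the {\it Mumford invariant} is
  $$
  \alpha ^*\omega =\sum n_i\, x_i^*\omega \in \Omega ^p_{\CC /k}\; .
  $$
A $k$-derivation $\delta $ of $\CC $ gives a tangent vector $\delta x$ at $x$, and
  $$
  (x^*\omega )(\delta _1,\dots ,\delta _p)=\omega (\delta _1x,\dots ,\delta _px)\; .
  $$
If $x\in C$, then differentiation of the equation $f_j(x)=0$ gives
  \begin{equation}
  \label{derivation}
  df_j(\delta x)=-(\delta f_j)(x)\; ,
  \end{equation}
where $\delta f_j$ is obtained by applying $\delta $ to the coordinates of $f_j$. The condition $\alpha ^*\omega =0$ is preserved by $\Aut (\CC /k)$. We say that $\omega $ {\it vanishes on} a subvariety if its pull-back to the smooth locus of the subvariety is zero.

Let $Y$ be a smooth projective variety over $k$ of dimension $m$, and let $\Gamma \in CH^q(X\times Y)$. Denote by $W^p_{\Gamma }$ the image of
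  $$
  \Gamma ^*:H^{m-q}(Y,\Omega _Y^{m-q+p})\lra H^0(X,\Omega ^p_X)\; .
  $$
By duality, $W^p_{\Gamma }\neq 0$ if and only if $\Gamma $ acts non-trivially on $H^{n-p,n}(X_{\CC })$, which is the hypothesis used in \cite{GG}.

\begin{lemma}
\label{lemma-Mumford}
{\rm (i)} If $\Gamma _*\alpha =0$ in $CH^q(Y_{\CC })$, then $\alpha ^*\omega =0$ for all $\omega \in W^p_{\Gamma }$. In particular, Mumford invariants depend only on the rational equivalence class.

{\rm (ii)} If $\beta \in \Pic (X_{\CC })_{\QQ }$ and $\omega $ has degree $p\geq 2$, then $(\beta |_C)^*\omega =0$.
\end{lemma}

\begin{pf}
Choose a smooth projective variety $T$ over $k$ and an embedding $k(T)\subset \CC $ such that the points of $\alpha $ are defined over $k(T)$. Let $Z$ be the closure of $\alpha $ in $T\times X$. Then $\alpha ^*\omega $ is the restriction of the form $Z^*\omega $ to the generic point of $T$. The correspondence $\Gamma \circ Z$ vanishes at this point, so $W^p_{\Gamma \circ Z}=0$ by the argument of Bloch and Srinivas, see \cite[Theorem 11]{GG}. This proves (i), whose second assertion is the case of the diagonal.

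The class $\beta \cdot L^{n-1}$ is supported on a smooth curve section of $X$ defined over $k$, and $\omega $ vanishes on this curve. This gives (ii).
\end{pf}

\begin{lemma}
\label{lemma-generic}
If $x$ and $x'$ are distinct points of $C$, then
  $$
  \trdeg _k\, k(x)\geq n-1\quad \hbox{and}\quad \trdeg _k\, k(x,x')\geq 2n-2\; .
  $$
\end{lemma}

\begin{pf}
The generic tuple $(f_1,\dots ,f_{n-1})$ lies in a linear subspace of codimension $n-1$ defined over $k(x)$. Since $L$ separates points, it also lies in a linear subspace of codimension $2n-2$ defined over $k(x,x')$.
\end{pf}

\begin{lemma}
\label{lemma-twopoints}
Let $\omega $ be a holomorphic form of degree $p\geq 3$, and let $x,x'$ be distinct points of $C$ such that $x^*\omega =x'^*\omega $. Then $\omega $ vanishes on the closure $Z$ of $x$ over $k$.
\end{lemma}

\begin{pf}
By Lemma \ref{lemma-generic}, the field $k(x,x')$ has transcendence degree at least $n-2$ over $k(x')$. Hence the vectors $\delta x$, for the derivations $\delta $ which kill $k(x')$, span a subspace of dimension at least $n-2$ in $T_xZ$. Contraction with such a $\delta $ kills $x'^*\omega $, so this subspace lies in the kernel of $\omega |_{T_xZ}$. The kernel of a non-zero $p$-form on $T_xZ$ has dimension at most $n-p\leq n-3$. Therefore $\omega |_{T_xZ}=0$, and $x$ is a generic point of $Z$.
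\end{pf}

\section{Normal functions on a surface}
\label{surfaces}

In this section $S$ is a smooth projective surface over $k$, and $V\subset H^0(S,L)$ is a subspace which embeds $S$ in the space $|V^{\vee }|$ of lines in $V^{\vee }$. Let $\hat S\subset V^{\vee }$ be the cone over $S$. Let $f\in V\otimes _k\CC $ be generic over $k$, and let $C$ be its curve of zeros. The point $[f]$ embeds the function field $K$ of $|V|$ in $\CC $, and $\bar K$ denotes the algebraic closure of $K$ in $\CC $.

Fix a non-zero subspace $W\subset H^0(S,K_S)$, and consider the multiplication
  $$
  \mu :W\otimes V\lra H^0(S,K_S\otimes L)\; .
  $$
Let $\Sigma \subset V^{\vee }$ be the support of the $\Sym (V)$-module
  $$
  M=(W\otimes \Sym (V))/(\ker (\mu )\cdot \Sym (V))\; .
  $$
Thus $\xi \in \Sigma $ if and only if $w\otimes \xi $ vanishes on $\ker (\mu )$ for some non-zero $w\in W^{\vee }$. We call the pair $(V,W)$ {\it separating} if there is a non-zero $s_0\in V$ such that
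  \begin{equation}
  \label{separating}
  \Sigma \subset \hat S\cup \{ \xi \; |\; \xi (s_0)=0\} \; .
  \end{equation}

A class $\alpha \in CH_0(C)$ is {\it isotropic} if $\alpha ^*\omega =0$ for all $\omega \in W$. It is {\it elementary} if it is a linear combination of restrictions of line bundles on $S_{\CC }$ and of points lying on curves in $S$ defined over $k$. Elementary classes are isotropic by Lemma \ref{lemma-Mumford}. We will prove the converse for separating pairs.

Let $P=J(C)/\Pic ^0(S)$, an abelian variety over $K$. Its rational homology is identified with the vanishing homology of $C$. For $\omega \in W$ and $s\in V$ define a holomorphic $1$-form $\eta _{\omega s}$ on $C$ by
  $$
  \eta _{\omega s}(v)=\omega (\nu ,v)\; ,\quad \hbox{where}\quad \nu \in T_xS\; ,\quad df(\nu )=-s(x)\; .
  $$
Up to sign, this is the residue of $\omega s/f$. It depends only on the product $\omega s$, and linearly so. It lies in the kernel of $H^0(C,K_C)\to H^1(S_{\CC },K_S)$, so it comes from an invariant $1$-form on $P$. It is not zero if $\omega $ and $s$ are not zero. In particular, $P\neq 0$.

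The monodromy group of the vanishing homology is Zariski dense in the symplectic group, \cite[Th\'eor\`eme 5.10]{Deligne}. Hence $P$ is geometrically simple, and it has no constant part over any finite extension of $K$.

\begin{lemma}
\label{lemma-algebraic}
Let $\alpha $ be an isotropic divisor of degree zero on $C$, with integral coefficients. Then its image in $P(\CC )$ lies in $P(\bar K)$.
\end{lemma}

\begin{pf}
Write $\alpha =\sum n_ix_i$, and take non-zero $\omega \in W$ and $s\in V$. Choose a $k$-derivation $\delta '$ of $\CC $ with $\delta 'f=s$. If a derivation $\delta $ kills $\bar K$, then each $\delta x_i$ is tangent to $C$, and (\ref{derivation}) gives
  $$
  0=(\alpha ^*\omega )(\delta ',\delta )=\sum n_i\, \eta _{\omega s}(\delta x_i)\; .
  $$
So the invariant form $\eta _{\omega s}$ vanishes on the closure $B\subset P_{\bar K}$ of the image of $\alpha $. It then vanishes on the abelian subvariety generated by $B-B$. As $P_{\bar K}$ is simple and the form is not zero, $B$ is a point.
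\end{pf}

Let $A\subset P(\bar K)_{\QQ }$ be the subspace of those elements which are images of elementary classes of degree zero. It is stable under $\Gal (\bar K/K)$. We will use linear subsystems $\Lambda $ of $|V|$ of two kinds:

\begin{enumerate}
\item[(I)] the pencil spanned by $f$ and a fixed non-zero $s_0\in V$;
\item[(II)] the system of curves through a point $x\in C\cap D$, where $D\subset S$ is a curve defined over $k$.
\end{enumerate}

\noindent Let $F\subset \bar K$ be the algebraic closure of the field of definition of $\Lambda $ over $k$. Counting transcendence degrees, we see in both cases that $[f]$ is a generic point of $\Lambda $ over $F$. Put $G_{\Lambda }=\Gal (\bar K/F(\Lambda ))$.

\begin{lemma}
\label{lemma-subsystem}
Every element of $P(\bar K)_{\QQ }$ fixed by $G_{\Lambda }$ belongs to $A$.
\end{lemma}

\begin{pf}
Summing over conjugates, represent a multiple of the element by a divisor of degree zero which is rational over $F(\Lambda )$. Take its closure in the incidence variety in $S_F\times \Lambda $. Over the complement of the base locus of $\Lambda $, this variety is a projective bundle, with Picard group generated by $\Pic (S_F)$ and $\bcO _{\Lambda }(1)$. Hence the divisor is linearly equivalent to the sum of a restricted line bundle and a combination of base points. The base points lie on $\{ s_0=0\} $ or on $D$.
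\end{pf}

Now fix an isotropic divisor $\alpha $ of degree zero defined over $\bar K$. Choose a dense affine open subset $U\subset |V|$ over which the universal curve $\bcC $ is smooth, and a Galois \'etale cover $U'\to U$ with group $G$, both defined over $k$. We require that the closure $\Delta \subset \bcC $ of the support of $\alpha $ be finite \'etale over $U$ and split over $U'$. Let $\hat U\subset V$ be the punctured cone over $U$. When speaking of local systems and holomorphic functions, we regard these varieties as complex manifolds.

Let $R$ be an irreducible $G$-submodule of
  $$
  \CC [G]\cdot \alpha \subset P(U')\otimes \CC \; ,
  $$
and let $\bcR $ be the corresponding local system on $U$. We use the same letter for a local system on $U$ and for its pull-back to $\hat U$. The map $\pi _1(\hat U)\to \pi _1(U)$ is onto, so this pull-back preserves irreducibility and non-split extensions.

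Let $\bcD $ be the Weyl algebra of $V_{\CC }$. A vector $s\in V$ gives the operator $\partial _s$ of differentiation along $s$. In this way every $\bcD $-module is a $\Sym (V)$-module, and we call its support in $V_{\CC }^{\vee }$ the {\it Fourier support}. For a local system $\bcE $ on $\hat U$, let $\bcE \otimes \bcO $ be the associated algebraic connection with regular singularities. The $\bcD $-module $H^0(\hat U,\bcR ^{\vee }\otimes \bcO )$ has a smallest non-zero submodule $\bcN $, the minimal extension, see \cite[Section 3.4]{HTT}. The connection $\bcR ^{\vee }\otimes \bcO $ is a summand of the direct image of $\bcO _{U'}$ and descends to $k$. So the Fourier support of $\bcN $ is defined over $k$.

\begin{proposition}
\label{prop-support}
The Fourier support of $\bcN $ is contained in $\Sigma $.
\end{proposition}

\begin{pf}
We first attach an extension of local systems to $R$. Consider the exact sequence of local systems on $U$, with complex coefficients, whose fibres are
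  $$
  0\lra H_1(C_b)\lra H_1(C_b,\Delta _b)\stackrel{\partial }{\lra }\tilde H_0(\Delta _b)\lra 0\; .
  $$
The last term corresponds to a $G$-module which maps to $P(U')\otimes \CC $ with image containing $R$. Choose a submodule mapping isomorphically onto $R$. Take its preimage under $\partial $, and divide by the constant subsystem $H_1(\Pic ^0(S))$. This gives an extension
  \begin{equation}
  \label{extension}
  0\lra \bcV \lra \bcE \lra \bcR \lra 0\; ,
  \end{equation}
where $\bcV $ is the irreducible local system with fibres $H_1(P_b,\CC )$.

This extension does not split. Indeed, over $U'$ its class is the restriction to $R$ of the connecting map
  $$
  P(U')\otimes \CC \lra H^1(U',\bcV )
  $$
of the exponential sequence of $P$. Modulo an integer $N$, the integral connecting map is the Kummer map. So a section in its kernel is divisible by every $N$. The group $P(U'_{\CC })$ is finitely generated by the Lang-N\'eron theorem, since $P$ has no constant part. Hence the connecting map is injective.

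Next we derive the differential equations. For a local section $\gamma $ of $\bcE $ over $\hat U$, put
  $$
  u_{\omega s}(\gamma )=\int _{\gamma }\eta _{\omega s}\; .
  $$
This is well defined because $\eta _{\omega s}$ comes from $P$. Let $e:\bcC \to S$ be the projection. The closed form $e^*\omega $ vanishes on the fibres of $\bcC $. Its integral along the chains $\gamma $ is a $1$-form $\theta _{\omega }$ on the base. A lift $\nu $ of the vector field $\partial _s$ to $\bcC $ satisfies $df(e_*\nu )=-s$, so that
  $$
  \theta _{\omega }(\partial _s)=u_{\omega s}(\gamma )\; .
  $$
If $\partial \gamma =\sum c_ix_i$, then the Stokes formula gives
  $$
  d\theta _{\omega }=\pm \sum c_i\, x_i^*\omega \; .
  $$
By Lemma \ref{lemma-Mumford}, the right hand side depends only on the image of $\partial \gamma $ in $P(U')\otimes \CC $. This image is a combination of conjugates of the isotropic class $\alpha $. Therefore $\theta _{\omega }$ is closed.

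Choose local primitives $\Phi _{\omega }$ of $\theta _{\omega }$, linearly in $\omega $. Then $\partial _s\Phi _{\omega }=u_{\omega s}(\gamma )$. Consequently the $\Sym (V)$-linear map
  $$
  \omega \otimes Q\mapsto Q(\partial )\Phi _{\omega }
  $$
kills $\ker (\mu )$, and so factors through $M$. The annihilator $I\subset \Sym (V)$ of $M$ thus kills all the functions $u_{\omega s}(\gamma )$.

Finally, fix non-zero $\omega $ and $s$, and regard $u=u_{\omega s}$ as a section of $\bcE ^{\vee }\otimes \bcO $. It is algebraic, because it comes from an algebraic section of the relative de Rham cohomology of the pair $(\bcC ,\Delta )$, whose Gauss-Manin connection is regular. We have shown that $Iu=0$. Every element of $\bcD u$ is then killed by a power of $I$, so the Fourier support of $\bcD u$ lies in $\Sigma $.

A non-zero holomorphic form on $P_b$ has a non-zero period. Hence the subconnection generated by $u$ maps onto the irreducible quotient $\bcV ^{\vee }\otimes \bcO $. As (\ref{extension}) does not split, this subconnection meets $\bcR ^{\vee }\otimes \bcO $ non-trivially. Clearing denominators, we find that $\bcD u$ meets $H^0(\hat U,\bcR ^{\vee }\otimes \bcO )$ non-trivially. Therefore $\bcN \subset \bcD u$.
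\end{pf}

We recall what we need about the Radon transform. Let $p_1$ and $p_2$ be the projections of the incidence variety in $|V^{\vee }|\times |V|$. The Radon transform of a complex $\bcQ $ on $|V^{\vee }|$ is $R{p_2}_*p_1^*\bcQ $. Let $\bcK $ be a non-constant simple perverse sheaf on $|V|$. Pull it back to $V\setminus \{ 0\} $, extend it minimally to $V$, and take the associated regular holonomic $\bcD $-module. By \cite[Sections 5--7]{Brylinski}, there is a simple perverse sheaf $\bcQ $ on $|V^{\vee }|$ with two properties:

\begin{itemize}
\item the Fourier support of this $\bcD $-module is the cone over the support of $\bcQ $;
\item $\bcK $ is the only non-constant simple constituent in the perverse cohomology of the Radon transform of $\bcQ $.
\end{itemize}

\begin{proposition}
\label{prop-invariant}
If $(V,W)$ is separating, then $R$ has a non-zero vector fixed by $G_{\Lambda }$ for some subsystem $\Lambda $ of kind {\rm (I)} or {\rm (II)}.
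\end{proposition}

\begin{pf}
Up to conjugacy, the image of $G_{\Lambda }$ in $G$ is the monodromy group of $U'\to U$ over a general pencil containing $s_0$, or over the system of curves through a general point of $D$. Since $G$ is finite, it suffices to find an invariant vector in $R^{\vee }$. We may assume that $R$ is not trivial.

Take for $\bcK $ the intersection complex of $\bcR ^{\vee }$, so that the associated $\bcD $-module is $\bcN $. Let $\bcQ $ be as above, and let $B$ be its support. It is irreducible and defined over $k$. By Proposition \ref{prop-support} and (\ref{separating}), either $s_0$ vanishes on $B$ or $B\subset S$.

Suppose $s_0$ vanishes on $B$. Then $\partial _{s_0}$ is locally nilpotent on $\bcN $, so it kills a non-zero section of $\bcR ^{\vee }\otimes \bcO $. This section is flat and non-zero along a general line in the direction $s_0$. We get an invariant vector for a subsystem of kind (I).

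Suppose $B=S$. Restrict the Radon transform of $\bcQ $ to a general line in $|V|$. Its perverse cohomology is built from constant sheaves and the middle extension of $\bcR ^{\vee }$. If $t$ is a local monodromy of $\bcR ^{\vee }$, the vanishing cycles of the middle extension are $R^{\vee }/(R^{\vee })^t$. Since $t$ has finite order, it has no eigenvalue $1$ on this space. Thus the vanishing cycles of the restricted Radon transform have no eigenvalue $1$.

On the other hand, by proper base change the restriction is the direct image of $\bcQ $ along a Lefschetz pencil on $S$. As $P\neq 0$, the pencil has a singular member. Its node $x$ is a general point of $S$, near which $\bcQ $ is a shifted non-zero local system. The vanishing cycles of the direct image then have, up to shift, the direct summand
  $$
  \bcQ _x\otimes H^1(\hbox{Milnor fibre of the node})\; .
  $$
The Milnor fibre is an annulus, and the monodromy acts trivially on its cohomology. This is a contradiction.

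Nor can $B$ be a point, for the Radon transform would then be supported on a hyperplane. There remains the case where $B=D$ is a curve in $S$. On a dense open subset of $D$, the sheaf $\bcQ $ is given by an irreducible local system $\bcL $. Restrict $p_1$ and $p_2$ to the incidence variety of $D$. Over a dense open subset of $|V|$ the map $p_2$ is finite \'etale, and the Radon transform is the local system ${p_2}_*p_1^*\bcL $, up to shift. It is semisimple, being induced from an irreducible representation of a subgroup of finite index. Hence $\bcR ^{\vee }$ is a direct summand of it, and adjunction gives a non-zero map
  $$
  p_1^*\bcL \lra p_2^*\bcR ^{\vee }\; .
  $$
The source is constant on the fibres of $p_1$, which are the systems of curves through a point of $D$. We get an invariant vector for a subsystem of kind (II).
\end{pf}

\begin{theorem}
\label{surfacetheorem}
If the pair $(V,W)$ is separating, then every isotropic class in $CH_0(C)$ is elementary.
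\end{theorem}

\begin{pf}
After subtracting a multiple of $L|_C$ and clearing denominators, we may assume that the class $\alpha $ is integral of degree zero. By Lemma \ref{lemma-algebraic}, after subtracting an element of $\Pic ^0(S_{\CC })$ we may assume that it is defined over $\bar K$. Let $R$ be an irreducible summand of $\CC [G]\cdot \alpha $. By Proposition \ref{prop-invariant} and Lemma \ref{lemma-subsystem}, it meets $A\otimes \CC $ non-trivially. Since $A$ is Galois stable, $R\subset A\otimes \CC $. This holds for every $R$, so the image of $\alpha $ lies in $A$, and $\alpha $ is elementary.
\end{pf}

The last lemma of this section will separate the contributions of different curves.

\begin{lemma}
\label{lemma-transposition}
Let $D_1,\dots ,D_r\subset S$ be distinct curves over $k$, and let $x,x'\in C\cap D_1$. Some element of $\Aut (\CC /K)$ exchanges $x$ and $x'$ and fixes all the other points of the sets $C\cap D_j$.
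\end{lemma}

\begin{pf}
We may assume that $D_1$ is not a line. The monodromy acts on $C\cap D_1$ through the full symmetric group, and a small loop around a general tangent hyperplane of $D_1$ acts as a transposition, \cite[Chapter III, \S 1]{ACGH}. By biduality, this hyperplane is transversal to the other curves $D_j$. So the loop acts trivially on their intersections with $C$. Take a suitable conjugate of this element of the Galois group, and extend it to $\CC $.
\end{pf}

\section{Main result}
\label{mainresult}

We return to the variety $X$ and the generic curve $C$ of Section \ref{invariants}. Let $W\subset H^0(X,\Omega ^p_X)$ be a non-zero subspace. We say that $(W,L)$ is {\it admissible} in either of the following cases:

\begin{enumerate}
\item[(a)] $p\geq 3$, the variety $X$ is an intersection of quadrics in the embedding given by $L$, and $H^0(X,K_X\otimes L)\neq 0$;
\item[(b)] $n=p=2$, the system $W$ has no base points and maps $X$ birationally onto its image, and $L$ is a sufficiently high power of a given ample line bundle.
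\end{enumerate}

\noindent The conditions on $L$ in (a) hold for all sufficiently high powers of any ample line bundle, \cite{MumfordQuadrics}. The meaning of ``sufficiently high'' in (b) is fixed by the next lemma.

\begin{lemma}
\label{lemma-caseb}
In case {\rm (b)} the pair $(V,W)$ is separating.
\end{lemma}

\begin{pf}
Let $\varphi :X\to |W^{\vee }|$ be the morphism given by $W$. For a non-zero $w\in W^{\vee }$, the ideal sheaf $I_w$ of the fibre $\varphi ^{-1}([w])$ is the image of $\ker (w)\otimes K_X^{-1}\to \bcO _X$. The kernels of these maps form a bounded family of sheaves. By Serre's vanishing theorem, if $L$ is a sufficiently high power, then
  $$
  H^0(X,I_w\otimes L)=\ker (w)\cdot H^0(X,L\otimes K_X^{-1})\quad \hbox{for all }w\; .
  $$
Let $E$ be the scheme-theoretic preimage of a proper closed subset of $\varphi (X)$ outside which $\varphi $ is an isomorphism. We may also assume that some non-zero $s_0\in V$ vanishes on $E$.

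Suppose $w\otimes \xi $ kills $\ker (\mu )$. This kernel contains $\omega \otimes \omega 't-\omega '\otimes \omega t$ for all $\omega ,\omega '\in W$ and $t\in H^0(X,L\otimes K_X^{-1})$. Taking $w(\omega )=1$ and $w(\omega ')=0$, we see that $\xi $ kills $H^0(X,I_w\otimes L)$. If the fibre is empty or a reduced point, then $\xi $ lies in the cone over $X$. Otherwise the fibre is contained in $E$, and $\xi (s_0)=0$.
\end{pf}

In case (a), let $k_1$ be the algebraic closure in $\CC $ of the field generated over $k$ by the coordinates of $f_2,\dots ,f_{n-1}$. Let $S$ be the surface over $k_1$ cut out by these sections, and let $V_S$ be the image of $V\otimes _kk_1$ in $H^0(S,L)$. Then $C$ is the generic curve of $S$ over $k_1$. The following proposition shows that a single form on $X$ yields many forms on $S$.

\begin{proposition}
\label{prop-casea}
In case {\rm (a)}, let $0\neq \omega \in W$. There is a non-zero subspace $W_S\subset H^0(S,K_S)$ such that $(V_S,W_S)$ is separating, and such that every $\alpha \in CH_0(C)$ with $\alpha ^*\omega =0$ is isotropic for $W_S$ over $k_1$.
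\end{proposition}

\begin{pf}
For $v_1,v_2\in T_xS$, the value $\omega (v_1,v_2,\nu _3,\dots ,\nu _p)$ depends only on the classes of the vectors $\nu _r$ in the normal space to $S$. Hence
  $$
  \omega (v_1,v_2,\nu _3,\dots ,\nu _p)=\sum _J\omega _J(v_1,v_2)\, \det \big (df_j(\nu _r)\big )_{j\in J,\ 3\leq r\leq p}\; ,
  $$
where $J$ runs over the subsets of $\{ 2,\dots ,n-1\} $ with $p-2$ elements, and
  $$
  \omega _J\in H^0(S,K_S\otimes L^{2-p})\; .
  $$
Since $L$ is very ample, a generic point of $S$ together with its tangent plane is a generic point, over $k$, of the bundle of tangent $2$-planes of $X$. A non-zero $p$-form has non-zero contraction with a general decomposable bivector. So $\omega _J\neq 0$ for some $J=\{ j_3<\dots <j_p\} $.

Take $s_3,\dots ,s_p\in V$. For each $r$, choose a $k$-derivation $\delta _r$ of $\CC $ with $\delta _rf_{j_r}=-s_r$ and $\delta _rf_j=0$ for $j\neq j_r$. Let $\delta _1$ and $\delta _2$ be any derivations which kill $k_1$. For $x\in C$ the vectors $\delta _1x$ and $\delta _2x$ are tangent to $S$, and (\ref{derivation}) gives
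  $$
  (x^*\omega )(\delta _1,\dots ,\delta _p)=(\omega _Js_3\cdots s_p)(\delta _1x,\delta _2x)\; .
  $$
Thus $\alpha ^*\omega =0$ implies that $\alpha ^*(\omega _Js_3\cdots s_p)=0$ in $\Omega ^2_{\CC /k_1}$.

Fix non-zero $s_4,\dots ,s_p$, and put
  $$
  W_S=\omega _Js_4\cdots s_p\cdot V_S\; .
  $$
This is where we need $p\geq 3$. Under the isomorphism $W_S\cong V_S$, the kernel of $\mu $ becomes the kernel of $V_S\otimes V_S\to H^0(S,L^2)$. Let $w\otimes \xi $ vanish on it, with $w\neq 0$. The kernel contains all skew tensors, so $\xi $ is a multiple of $w$. Then $\xi $ lies on every quadric containing $S$. Being a linear section of $X$, the surface $S$ is an intersection of quadrics. Hence $\Sigma \subset \hat S$.
\end{pf}

We can now prove the converse of Mumford's theorem on the generic curve.

\begin{theorem}
\label{converse}
Let $(W,L)$ be admissible, and let $\alpha \in CH_0(C)$. The following conditions are equivalent:

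\begin{enumerate}
\item[(i)] $\alpha ^*\omega =0$ for all $\omega \in W$;
\item[(ii)] in $CH_0(C)$ one has
  $$
  \alpha =\beta |_C+\sum _Z\alpha _Z\; ,
  $$
where $\beta \in \Pic (X_{\CC })_{\QQ }$, the sum is over finitely many prime divisors $Z\subset X$ defined over $k$ on which all forms in $W$ vanish, and $\alpha _Z$ is a cycle of degree zero supported on $C\cap Z$.
\end{enumerate}
\end{theorem}

\begin{pf}
By Lemma \ref{lemma-generic}, each point of $C\cap Z$ is a generic point of $Z$. So (ii) implies (i) by Lemma \ref{lemma-Mumford}.

Assume (i). In case (b) put $S=X$ and $k_1=k$. By Lemma \ref{lemma-caseb} or Proposition \ref{prop-casea}, Theorem \ref{surfacetheorem} applies to $S$ over $k_1$. It gives
  $$
  \alpha =\beta |_C+\sum _D\alpha _D\; ,
  $$
where $\beta \in \Pic (S_{\CC })_{\QQ }$, the $D$ are distinct curves in $S$ over $k_1$, and $\alpha _D$ is supported on $C\cap D$. Moving a multiple of $D|_C$ into $\beta |_C$, we may assume that each $\alpha _D$ is a non-zero cycle of degree zero. This settles case (b).

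In case (a), let $X'$ be the threefold cut out by $f_3,\dots ,f_{n-1}$. The bundle $K_{X'}\otimes L$ has a non-zero section, so $h^0(K_{X'}\otimes L)>h^0(K_{X'})$. Hence the vanishing cohomology of $S\subset X'$ has a non-zero $(2,0)$-part. By the Noether-Lefschetz theorem, \cite[Theorem 3.33]{Voisin}, and the Lefschetz hyperplane theorem, $\beta $ comes from $\Pic (X_{\CC })_{\QQ }$.

Fix one of the curves $D$, and choose $x,x'\in C\cap D$ whose coefficients $c,c'$ in $\alpha _D$ are different. Let $\sigma $ be the automorphism given by Lemma \ref{lemma-transposition} over $k_1$. Then
  $$
  \alpha -\sigma \alpha =(\beta -\sigma \beta )|_C+(c-c')(x-x')\; .
  $$
Both $\alpha $ and $\sigma \alpha $ satisfy (i), so $x^*\omega =x'^*\omega $ for all $\omega \in W$. By Lemma \ref{lemma-twopoints}, all these forms vanish on the closure $Z$ of $x$ over $k$. In particular $Z\neq X$, and $Z$ is a divisor by Lemma \ref{lemma-generic}. Since $x$ is a generic point of $D$ over $k_1$, the divisor $Z$ contains $D$, and with it the support of $\alpha _D$.
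\end{pf}

For forms of top degree we obtain the prediction stated in the Introduction, in a stronger form.

\begin{corollary}
\label{corol-trdeg}
Let $n\geq 3$ and $p_g(X)>0$, and let $L$ embed $X$ as an intersection of quadrics. For $\alpha \in CH_0(C)$ the following conditions are equivalent:

\begin{enumerate}
\item[(i)] $\alpha ^*\omega =0$ for one non-zero holomorphic $n$-form $\omega $ on $X$;
\item[(ii)] $\alpha ^*\omega =0$ for all holomorphic $n$-forms $\omega $ on $X$;
\item[(iii)] $\alpha $ is rationally equivalent on $X_{\CC }$ to a combination of points of transcendence degree less than $n$ over $k$.
\end{enumerate}
\end{corollary}

\begin{pf}
Clearly (iii) implies (ii), and (ii) implies (i). Theorem \ref{converse} with $W=k\omega $ shows that (i) implies (iii), because $\beta \cdot L^{n-1}$ is supported on a curve defined over $k$.
\end{pf}

We now turn to the Abel-Jacobi kernels. Multiplication by $L^{n-1}$ induces an isogeny $\Pic ^0(X)\to \Alb (X)$. So the group of zero-cycle classes of degree zero on $X_{\CC }$ is the direct sum of the Albanese kernel $T^n(X_{\CC })$ and of $\Pic ^0(X_{\CC })_{\QQ }\cdot L^{n-1}$. Let $\tau $ be the projection onto the first summand. It commutes with $\Aut (\CC /k)$. By Lemma \ref{lemma-Mumford}, it preserves the Mumford invariants of degree at least two.

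Put $P(C)=J(C)/\Pic ^0(X_{\CC })$. Correspondences preserve the Abel-Jacobi kernels, so any $\Gamma \in CH^q(X\times Y)$ gives a homomorphism
  $$
  g_{\Gamma }:P(C)_{\QQ }\lra T^q(Y_{\CC })\; ,\qquad \alpha \mapsto \Gamma _*\tau (\alpha )\; .
  $$
We say that a prime divisor $Z\subset X$ is {\it contracted by} $\Gamma $ if $\Gamma _*\tau (x-x')=0$ for all $x,x'\in Z(\CC )$. When $\Gamma $ is the diagonal, $g_{\Gamma }$ is the Gysin homomorphism and the contracted divisors are the constant cycle divisors.

Let $N\subset P(C)_{\QQ }$ be the space of classes $\beta |_C$ with $\beta \in \Pic (X_{\CC })_{\QQ }$ and $\deg (\beta |_C)=0$. Such a class depends only on the image of $\beta $ in the N\'eron-Severi group. Hence $\dim (N)\leq \rho (X)-1$, and $\beta $ can always be chosen over $k$.

\begin{theorem}
\label{maintheorem}
Let $\Gamma \in CH^q(X\times Y)$, and suppose that $(W^p_{\Gamma },L)$ is admissible for some $p$. Then the kernel of
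  $$
  g_{\Gamma }:P(C)_{\QQ }\lra T^q(Y_{\CC })
  $$
is spanned by its intersection with $N$ and by the differences $x-x'$, where $x,x'\in C\cap Z$ and $Z$ is a prime divisor over $k$ contracted by $\Gamma $.
\end{theorem}

\begin{pf}
The listed elements lie in the kernel. Conversely, let $\alpha $ be a class of degree zero with $g_{\Gamma }(\alpha )=0$. By Lemma \ref{lemma-Mumford}, we have $\alpha ^*\omega =\tau (\alpha )^*\omega =0$ for all $\omega \in W^p_{\Gamma }$. Theorem \ref{converse} gives an equality
  $$
  \alpha =\nu +\sum _Z\alpha _Z
  $$
in $P(C)_{\QQ }$. Here $\nu \in N$, the $Z$ are distinct prime divisors over $k$, and $\alpha _Z$ is a non-zero cycle of degree zero on $C\cap Z$. It suffices to show that each $Z$ is contracted, for then $g_{\Gamma }(\nu )=0$ as well.

By Bertini's theorem, the intersections $Z\cap S$ are distinct irreducible curves over $k_1$. Fix $Z$, choose $x,x'\in C\cap Z$ with different coefficients in $\alpha _Z$, and take $\sigma $ as in Lemma \ref{lemma-transposition}. It fixes $\nu $ and preserves the kernel of $g_{\Gamma }$. As $\alpha -\sigma \alpha $ is a non-zero multiple of $x-x'$, we get $\Gamma _*\tau (x-x')=0$.

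By Lemma \ref{lemma-generic}, the pair $(x,x')$ is a generic point of $Z\times Z$ over $k$. The definition of $\tau $ gives a positive integer $d$ and a $k$-morphism $b:X\times X\to \Pic ^0(X)$ such that
  $$
  d\cdot \tau (y-y')=d\cdot (y-y')-b(y,y')\cdot L^{n-1}
  $$
for all complex points $y,y'$. So the classes $\Gamma _*\tau (y-y')$ are the fibres of one cycle on $X\times X\times Y$ defined over $k$. Rational equivalence is preserved under specialization. Hence these classes vanish at all complex points of $Z\times Z$.
\end{pf}

\begin{remark}
{\rm The differences in Theorem \ref{maintheorem} cannot be omitted. Suppose that $K_X\otimes L$ is globally generated, so that the $1$-forms coming from $P(C)$ have no common zero on a smooth curve section. Let $Z$ be any prime divisor over $k$, and let $x\neq x'$ be points of $C\cap Z$. As $C$ tends to a smooth curve simply tangent to $Z$, two points of $C\cap Z$ collide. Their difference in $P(C)$ is then non-zero and tends to zero, which is impossible for a torsion section. So $x-x'$ has infinite order in $P(C)$.}
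\end{remark}

\begin{corollary}
\label{corol-injective}
In the setting of Theorem \ref{maintheorem}, suppose that for every prime divisor $Z\subset X$ there are $r\geq 2$ and a form in $W^r_{\Gamma }$ which does not vanish on $Z$. Then $\ker (g_{\Gamma })\subset N$. If moreover $\rho (X)=1$, then every non-torsion point of $P(C)$ gives a non-trivial element of $T^q(Y_{\CC })$.
\end{corollary}

\begin{pf}
Let $Z$ be a contracted divisor over $k$. Apply Lemma \ref{lemma-Mumford} to $\tau (x-x')$, where $x$ is a generic point of $Z$ and $x'\in Z(k)$. It shows that all forms in $W^r_{\Gamma }$ with $r\geq 2$ vanish on $Z$. So no divisor is contracted.
\end{pf}

\section{Some examples}
\label{examples}

We first take for $\Gamma $ the diagonal.

\begin{corollary}
\label{corol-examples}
Let $X$ be a smooth projective complex variety of dimension $n$ of one of the following types:

\begin{enumerate}
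\item[(i)] a holomorphic symplectic variety with $n\geq 4$;
\item[(ii)] a variety with a finite morphism to an abelian variety, with $n\geq 3$;
\item[(iii)] a very general hypersurface of degree at least $2n+2$ in $\PR ^{n+1}$, with $n\geq 2$.
\end{enumerate}

\noindent Let $C$ be a very general curve section of $X$ for a sufficiently high power of an ample line bundle. Then the kernel of $P(C)_{\QQ }\to T^n(X)$ has dimension at most $\rho (X)-1$. In particular, if $\rho (X)=1$, only the torsion points of $P(C)$ vanish in the Albanese kernel.
\end{corollary}

\begin{pf}
In (i) the square of the symplectic form is a non-zero $4$-form, and the symplectic form vanishes on no divisor because $n-1>n/2$. In (ii) there is a non-zero $3$-form. Every divisor maps finitely onto a subvariety of dimension at least two, on which some invariant $2$-form does not vanish. In both cases Corollary \ref{corol-injective} applies.

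In (iii) the canonical bundle is very ample and $\Pic ^0(X)=0$. No two distinct points of $X$ are rationally equivalent, by the theorem of Chen, Lewis and Sheng, \cite{CLS}. So there are no constant cycle divisors, and Theorem \ref{maintheorem} applies.
\end{pf}

In \cite[Section 6]{GG}, non-trivial elements in the Abel-Jacobi kernels are obtained from the powers of the Poincar\'e class, evaluated at the generic point. For abelian varieties we can find all linear relations among the values of such a power along a generic curve.

\begin{theorem}
\label{Poincare}
Let $X$ be a complex abelian variety of dimension $n$, let $Y$ be its dual, and let $\bcP $ be the Poincar\'e bundle on $X\times Y$. Let $L$ be a sufficiently high power of a symmetric ample line bundle on $X$, and let $C$ be a very general curve section. Suppose that $3\leq p\leq n-1$. Then, for any divisor $\sum n_ix_i$ on $C$, the relation
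  $$
  \sum n_i\, c_1(\bcP _{x_i})^p=0
  $$
holds in $T^p(Y)$ if and only if a positive multiple of $\sum n_ix_i$ is linearly equivalent to the restriction of a line bundle on $X$.
\end{theorem}

\begin{pf}
Put $\Gamma =c_1(\bcP )^p$. The left hand side is $\Gamma _*(\sum n_ix_i)$, and it lies in $T^p(Y)$ because each term is a product of at least two homologically trivial classes.

We use Beauville's decomposition $CH^n(X)=\oplus _sCH^n_{(s)}(X)$, \cite{Beauville}. The correspondence $\Gamma $ kills $CH^n_{(s)}(X)$ for $s\neq p$. Since $L$ is symmetric, $\beta \cdot L^{n-1}$ lies in $CH^n_{(0)}(X)\oplus CH^n_{(1)}(X)$ for every line bundle $\beta $. Hence $\Gamma $ kills all restricted line bundles, and $\Gamma _*\tau =\Gamma _*$ on classes of degree zero.

On cohomology, $\Gamma $ is a non-zero multiple of a graded component of the Fourier transform, which is an isomorphism. So $W^p_{\Gamma }$ consists of all invariant $p$-forms. As $p\leq n-1$, they do not all vanish on a divisor. By Corollary \ref{corol-injective}, the kernel of $g_{\Gamma }$ is contained in $N$. It remains to apply this to the given divisor, after subtracting a rational multiple of $L|_C$ to make its degree zero.
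\end{pf}

\bigskip

\begin{small}

\begin{thebibliography}{99}

\bibitem{ACGH}
E. Arbarello, M. Cornalba, P. Griffiths, J. Harris. Geometry of algebraic curves I. Springer, 1985.

\bibitem{BG}
K. Banerjee, V. Guletski\u \i . \'Etale monodromy and rational equivalence for $1$-cycles on cubic hypersurfaces in $\PR ^5$. Sb. Math. 211 (2020).

\bibitem{Beauville}
A. Beauville. Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne. Math. Ann. 273 (1986), 647--651.

\bibitem{Brylinski}
J.-L. Brylinski. Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques. Ast\'erisque 140--141 (1986), 3--134.

\bibitem{CLS}
X. Chen, J. Lewis, M. Sheng. Rationally inequivalent points on hypersurfaces in $\PR ^n$. Adv. Math. 384 (2021).

\bibitem{Deligne}
P. Deligne. La conjecture de Weil I. Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{DM}
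R. Donagi, E. Markman. Cubics, integrable systems, and Calabi-Yau threefolds. Israel Math. Conf. Proc. 9 (1996), 199--221.

\bibitem{GKZ}
I. Gelfand, M. Kapranov, A. Zelevinsky. Generalized Euler integrals and $A$-hypergeometric functions. Adv. Math. 84 (1990), 255--271.

\bibitem{GG}
S. Gorchinskiy, V. Guletski\u \i . Non-trivial elements in the Abel-Jacobi kernels of higher-dimensional varieties. arXiv:1009.1431.

\bibitem{Griffiths}
P. Griffiths. Variations on a theorem of Abel. Invent. Math. 35 (1976), 321--390.

\bibitem{Guletskii}
V. Guletski\u \i . The Bloch conjecture. arXiv:2512.12451.

\bibitem{GZ}
V. Guletski\u \i , B. Zhang. Arithmetic of Gysin kernels. arXiv:2607.06853.

\bibitem{HTT}
R. Hotta, K. Takeuchi, T. Tanisaki. $D$-modules, perverse sheaves, and representation theory. Birkh\"auser, 2008.

\bibitem{Manin}
Yu. Manin. Rational points on algebraic curves over function fields. Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963), 1395--1440.

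\bibitem{Mumford}
D. Mumford. Rational equivalence of $0$-cycles on surfaces. J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem{MumfordQuadrics}
D. Mumford. Varieties defined by quadratic equations. In: Questions on algebraic varieties (C.I.M.E., Varenna, 1969), 29--100.

\bibitem{OpenAI}
OpenAI. Bloch's conjecture for surfaces with $p_g=0$. Preprint, 2026, github.com/openai/math.

\bibitem{SW}
C. Schoemann, S. Werner. The kernel of the Gysin homomorphism for positive characteristic. arXiv:2411.11417.

\bibitem{Voisin94}
C. Voisin. Variations de structure de Hodge et z\'ero-cycles sur les surfaces g\'en\'erales. Math. Ann. 299 (1994), 77--103.

\bibitem{Voisin}
C. Voisin. Hodge theory and complex algebraic geometry II. Cambridge University Press, 2003.

\end{thebibliography}

\end{small}

\end{document}
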